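\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\ve}{\varepsilon}
\newcommand{\VC}{\mathrm{VC}}
\DeclareMathOperator{\dom}{dom}

\title{A Short Proof of Lower Bounds on Performance\\
of Metric Trees in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $n$ datapoints be drawn at random from a metric domain of concentration
dimension $d=\omega(\log n)$ and indexed by a metric tree. Let $p$ bound the VC
dimension of the superlevel sets of the available decision functions. Pestov
showed that exact similarity search takes expected average time
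$\Omega(n^{1/4})$ if $p=o(n^{1/4}/\log^2n)$. We give a short proof by counting:
for a typical query, every node of the tree discards fewer than $7p$
datapoints. The resulting bound $n/(7p)$ holds for all $p\geq1$, and is
$\omega(n^{3/4}\log^2n)$ under Pestov's hypothesis. The only result of
Vapnik--Chervonenkis theory that we need is Sauer's lemma.
\end{abstract}

\section*{Introduction}

An index for exact similarity search beats a linear scan only if it can rule
out many datapoints at the price of a few computations. In high dimensions the
usual indexes fail to do so \cite{WSB,CNBM}. For metric trees \cite{Uhlmann},
which rule out points by evaluating $1$-Lipschitz decision functions, Pestov
\cite{Pestov13} turned this experience into a theorem: on random
high-dimensional data, every tree whose decision functions come from a class of
VC dimension $o(n^{1/4}/\log^2n)$ has expected average runtime
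$\Omega(n^{1/4})$.

His proof studies the bins at the leaves. It first reduces to shallow searches
and bins with few datapoints. It then bounds the VC dimension of the
intersections formed along the branches, and uses a uniform convergence theorem
to show that these intersections have small measure. Finally a ``Bin Access
Lemma'', derived from \cite{Pestov00}, shows that a query ball meets many of
them. The size of the query ball comes from a separate theorem in
\cite{Pestov12}. The sketch in \cite[Sect.~4.2]{Pestov12} takes the same route,
and we know of no other proof. The recent lower bounds of Bazzani and Dasgupta
\cite{BD} are specific to $k$-d trees.

We look at one decision function at a time. Call a point an \emph{outlier} for
$f$ if the value of $f$ there is far from the median. With high confidence,
every available $f$ has only $O(p)$ outliers in the dataset, where $p$ is the
VC dimension. Unless the query is itself an outlier, $f$ can discard nothing but
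outliers. Every datapoint is either discarded or examined, so the search takes
$\Omega(n/p)$ steps. The sizes, measures and VC dimension of the bins play no
part, and nothing is needed in place of the Bin Access Lemma. The two lemmas we
use are proved below. The only outside facts are Sauer's lemma and, for
partially defined functions, McShane's extension formula.

The ingredients have a history. That a concentrated function discards few
points is an old intuition \cite{CNBM}, stated informally for VC classes in the
Conclusion of \cite{Pestov13}. Windows around medians and a union bound are
used in the lower bound for pivot tables of Volnyansky and Pestov \cite{VP},
see also \cite[Sect.~4.1]{Pestov12}. That is the argument closest to ours; it
applies VC theory to the intersection of the shells around all the pivots.
Lemma~\ref{l:radius} is a weak form of the radius estimates in those two
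papers. Lemma~\ref{l:outliers} is proved by the double sampling method of Vapnik
and Chervonenkis \cite{VC}, with a long second sample as in \cite{Devroye,KPW}.
Our contribution is to charge each discarded point to a single function, and to
observe that this alone proves the theorem, with a better bound.

\section{Metric trees}

We use the model of \cite{Pestov13}. Let $(\Omega,\rho)$ be a metric space,
$X\subseteq\Omega$ a finite dataset, and $\F$ a class of real-valued
$1$-Lipschitz functions, each defined on a nonempty subset of $\Omega$. A
\emph{metric tree of type $\F$} is a finite rooted binary tree with a set
$B_t\subseteq\Omega$ at each node $t$, where $B_{\mathrm{root}}=\Omega$. Each
inner node $t$ has children $t_-,t_+$ and a \emph{decision function} $f_t\in\F$,
defined at least on $B_t$, such that
\[
B_t\subseteq B_{t_-}\cup B_{t_+},\qquad
f_t\leq0\ \text{ on }B_t\cap B_{t_-},\qquad
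f_t\geq0\ \text{ on }B_t\cap B_{t_+}.
\]

A range query with centre $\omega\in\Omega$ and radius $\ve>0$ is processed
from the root down. At an inner node $t$, the child $t_-$ is pruned if
$f_t(\omega)\geq\ve$, and the child $t_+$ is pruned if $f_t(\omega)\leq-\ve$.
Nothing is pruned if $f_t(\omega)$ is undefined. The search visits every child
that is not pruned, and at a leaf $t$ it examines all points of $X\cap B_t$.
The runtime is therefore at least
\[
T(\omega,\ve)=\#\{\text{inner nodes visited}\}+\#\{\text{datapoints examined}\}.
\]
Finding the nearest neighbour of $\omega$ involves a query of radius at least
$\ve_{NN}(\omega)=\min_{x\in X}\rho(\omega,x)$.

\section{Concentration of measure}

Let $\mu$ be a Borel probability measure on $\Omega$. Its \emph{concentration
function} is
\[
\alpha(s)=\sup\{1-\mu(A_s)\colon\mu(A)\geq1/2\},\qquad s>0,
\]
where $A_s=\{\omega\colon\rho(\omega,A)<s\}$. Let $g\colon\Omega\to\R$ be
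$1$-Lipschitz with median $M$. Taking $A=\{g\leq M\}$ and $A=\{g\geq M\}$ gives
L\'evy's inequalities
\begin{equation}\label{eq:levy}
\mu\{g\geq M+s\}\leq\alpha(s),\qquad \mu\{g\leq M-s\}\leq\alpha(s).
\end{equation}

For each $f\in\F$ fix a median $M_f$. If $f$ is partially defined, take a
median of its $1$-Lipschitz extension
$\omega\mapsto\inf_{y\in\dom f}(f(y)+\rho(y,\omega))$ \cite{McShane}. The set
of \emph{outliers} of $f$ is
\[
E_f=\bigl\{\omega\in\dom f\colon
f(\omega)\notin[M_f-\tfrac18,\,M_f+\tfrac18)\bigr\}.
\]
By \eqref{eq:levy},
\begin{equation}\label{eq:eta}
\mu(E_f)\leq\eta,\qquad\text{where }\eta=2\alpha(1/8).
\end{equation}

\section{Workload assumptions}\label{s:model}

The domain, the class $\F$ and the number $n$ depend on a parameter $d$, and
$n,d\to\infty$. We assume that
\[
\E\,\rho(y,z)=1,\qquad \alpha(s)\leq Ce^{-cs^2d}\ \ (s>0),\qquad
d=\omega(\log n),
\]
where $y,z\sim\mu$ are independent and $C,c>0$ are constants. In particular,
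\begin{equation}\label{eq:small}
n^2\eta\leq 2Cn^2e^{-cd/64}\to0.
\end{equation}
The further assumption $d=n^{o(1)}$ of \cite{Pestov13} is not needed for the
theorem.

The dataset $X$ consists of i.i.d.\ points $X_1,\dots,X_n\sim\mu$, and runtime
is averaged over query centres $\omega\sim\mu$. The class $\F$ is fixed in
advance, but the tree may depend on $X$ in any way. As usual in VC theory, and
as is implicit in \cite{Pestov13}, the sets and events defined in terms of $\F$
are taken to be measurable.

\section{Query radius}

\begin{lemma}\label{l:radius}
For large $d$, every closed ball of radius $1/4$ has measure at most $\eta$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, and let $M$ be a median of $g=\rho(x,\cdot)$. By the triangle
inequality and \eqref{eq:levy},
\[
\tfrac12=\tfrac12\,\E\,\rho(y,z)\leq\E\,g
\leq M+\int_0^\infty\alpha(s)\,ds=M+O(d^{-1/2}).
\]
So $M\geq3/8$ for large $d$, uniformly in $x$, and
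$\mu\{g\leq1/4\}\leq\alpha(1/8)\leq\eta$.
\end{proof}

\section{Vapnik--Chervonenkis theory}

The \emph{VC dimension} of a family of sets is the supremum of the sizes of
finite sets on which it cuts out every subset. Sauer's lemma \cite{Sauer} says
that a family of VC dimension at most $p$ cuts out at most
$\sum_{i\leq p}\binom Ni\leq(N+1)^p$ subsets of any set of at most $N$ points.

Let $\F_\geq$ be the family of all sets
$\{f\geq a\}=\{\omega\in\dom f\colon f(\omega)\geq a\}$ with $f\in\F$ and
$a\in\R$. From now on, $p\geq1$ is an integer with $\VC(\F_\geq)\leq p$.

\begin{lemma}\label{l:outliers}
Suppose $n\geq8$ and $n^2\eta\leq1/2$. With probability at least $1-16/n$,
every $f\in\F$ satisfies $|X\cap E_f|<7p$.
\end{lemma}

\begin{proof}
Let $q$ be the probability that the conclusion fails. Extend the sample to
$N=n^2$ i.i.d.\ points, and call $\{i\leq N\colon X_i\in E_f\}$ the
\emph{pattern} of $f$. Let $\mathcal A$ be the event that some pattern has at
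least $7p$ elements and is contained in $\{1,\dots,n\}$.

Given $X_1,\dots,X_n$ and an $f$ with $|X\cap E_f|\geq7p$, the new points all
miss $E_f$ with probability at least $1-N\eta\geq1/2$, by \eqref{eq:eta}. Hence
$\Prob(\mathcal A)\geq q/2$.

By symmetry, $\Prob(\mathcal A)$ is unchanged if we replace $\{1,\dots,n\}$ by
a uniformly random $n$-element set $R\subseteq\{1,\dots,N\}$, independent of
the points. Now fix the $N$ points. The pattern of $f$ is determined by which
of them lie in each of the three sets
\[
\{f\geq M_f+\tfrac18\},\qquad\{f\geq M_f-\tfrac18\},\qquad\dom f,
\]
and on these points $\dom f$ agrees with $\{f\geq a\}$ for $a$ low enough. By
Sauer's lemma there are at most $(N+1)^{3p}\leq(8n^6)^p$ patterns. A given
pattern with at least $7p$ elements lies in $R$ with probability at most
$(n/N)^{7p}=n^{-7p}$. Thus $q/2\leq\Prob(\mathcal A)\leq(8/n)^p\leq8/n$.
\end{proof}

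\section{Lower bounds}

\begin{theorem}\label{th:main}
Under the assumptions of Section~\ref{s:model}, let $\VC(\F_\geq)\leq p$. With
probability $1-o(1)$ over $X$, every metric tree of type $\F$ satisfies
\[
T(\omega,\ve)\geq\frac n{7p}\qquad\text{for all }\ve\geq\ve_{NN}(\omega),
\]
for all $\omega$ outside a set of measure at most $2n^2\eta=o(1)$. In
particular, an optimal metric tree has expected average runtime at least
$(1-o(1))\,n/(7p)$.
\end{theorem}

\begin{proof}
Let $d$ be large. By Lemma~\ref{l:radius}, the probability that two of the
$X_i$ coincide is at most $n^2\eta$. So by \eqref{eq:small}, with probability
$1-o(1)$ we have $|X|=n$ and the conclusion of Lemma~\ref{l:outliers} holds.
Fix such an $X$ and any tree.

For each $x\in X$ choose a path from the root to a leaf with $x\in B_t$ at
every node $t$; this is possible since $B_t\subseteq B_{t_-}\cup B_{t_+}$. Let
$S$ be the set of inner nodes that occur among the first $n$ nodes of one of
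these paths, so that $|S|\leq n^2$. By Lemma~\ref{l:radius} and \eqref{eq:eta},
every $\omega$ outside a set of measure at most $n\eta+n^2\eta$ satisfies
\[
\ve_{NN}(\omega)>1/4\qquad\text{and}\qquad
\omega\notin E_{f_t}\ \text{ for all }t\in S.
\]
Take such an $\omega$ and any $\ve\geq\ve_{NN}(\omega)$. Suppose the search
visits $v$ inner nodes and examines $b$ datapoints. We may assume $v<n$, as
otherwise $T(\omega,\ve)\geq n$.

If $x\in X$ is not examined, then at some visited node $t$ of its path the next
node of the path is pruned. All ancestors of $t$ are visited and $v<n$, so
$t\in S$. By the pruning rule, either $f_t(x)\leq0$ and $f_t(\omega)\geq\ve$,
or $f_t(x)\geq0$ and $f_t(\omega)\leq-\ve$. In both cases
\[
|f_t(x)-f_t(\omega)|\geq\ve>1/4,
\]
so $x$ or $\omega$ is an outlier of $f_t$. Since $\omega$ is not, $x$ is.

Thus every datapoint is either examined or an outlier at one of the $v$ visited
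inner nodes. By Lemma~\ref{l:outliers},
\[
n\leq b+7pv\leq7p\,T(\omega,\ve).\qedhere
\]
\end{proof}

Taking $p=\max\{1,\VC(\F_\geq)\}$ gives the main theorem of \cite{Pestov13}.

\begin{corollary}\label{c:pestov}
Under the assumptions of Section~\ref{s:model}, if
$\VC(\F_\geq)=o(n^{1/4}/\log^2n)$, then an optimal metric tree of type $\F$ has
expected average runtime $\omega(n^{3/4}\log^2n)$, and in particular
$\Omega(n^{1/4})$.\qed
\end{corollary}

We add two remarks on the size of the bound. Both assume $d=n^{o(1)}$.

(1) If $p=d^{O(1)}$, as for the classes used in practice that are discussed in
\cite{Pestov13}, the lower bound is $n^{1-o(1)}$. For distance functions to
points of Euclidean space $\R^d$ it is $\Omega(n/d)$.

(2) For $p\leq\sqrt n$, the bound on $T$ cannot in general be improved by more
than a factor $n^{o(1)}$. Let $\Omega$ be a sphere in $\R^d$ with the uniform
measure and mean Euclidean distance $1$. Let $\F$ consist of the distance
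functions to sets of at most $k$ points, where $1\leq k\leq\sqrt n$. Each member
of $\F_\geq$ is cut out by an intersection of at most $k$ half-spaces, so
$\VC(\F_\geq)=O(dk\log 2k)$ by \cite{BEHW}. Split $X$ into $\lceil n/k\rceil$
blocks $Y_j$ of size at most $k$. Form a chain of inner nodes whose $j$-th node
$t$ has
\[
f_t=\rho(\cdot,Y_j),\qquad B_{t_-}=Y_j,\qquad B_{t_+}=B_t\setminus Y_j,
\]
where $t_-$ is a leaf and the chain continues at $t_+$, ending in a leaf with
no datapoints. Almost every $\omega$ has a unique nearest neighbour. For $\ve$
just above $\ve_{NN}(\omega)$ only its block is examined, and so
$T(\omega,\ve)\leq\lceil n/k\rceil+k=O(n/k)$. For example,
$k=\lfloor n^{1/4}/(d\log^4n)\rfloor$ satisfies the hypothesis of
Corollary~\ref{c:pestov} and gives $T(\omega,\ve)\leq n^{3/4+o(1)}$.

\section{Conclusion}

The proof used only two features of a metric tree. First, once the index is
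built, there is a list of at most $n^2$ functions from $\F$ that accounts for
every point discarded in a search of fewer than $n$ steps. Second, a datapoint
$x$ is discarded only when one of these functions has been evaluated at
$\omega$ and $|f(x)-f(\omega)|\geq\ve$. The bound $n/(7p)$ holds for every
indexing scheme with these two features, the cost being the number of
evaluations plus the number of datapoints examined.

Pivot tables are such a scheme. When the balls of $\Omega$ have VC dimension
$O(d)$, we obtain the lower bound $\Omega(n/d)$ for them, in place of the bound
$\Omega(n/(d\log n))$ of \cite{VP,Pestov12}. The estimates for trees and for
pivots therefore follow from one statement, a possibility left open in the
Conclusion of \cite{Pestov13}. The argument says nothing about schemes that
rule out points by other means, such as general cell probe algorithms.

\end{document}
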